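\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{deflemma}[theorem]{Definition-Lemma}

\newcommand{\dC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Duality of logarithmic Brieskorn lattices and freeness of divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gau\ss-Manin system of an $\mathcal R_h$-finite function on the Milnor fibres of an arbitrary reduced hypersurface $h=0$. We give a closed formula for a flat pairing on its logarithmic Brieskorn lattice. For Euler homogeneous $h$, we prove that the logarithmic Gau\ss-Manin complex is self-dual if and only if the hypersurface is a free divisor. This extends Sevenheck's duality theorem for reductive linear free divisors and yields limits of formal Frobenius structures.
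\end{abstract}

\section{Introduction}

Let $h$ be a reduced equation of a divisor $D$ in $n$-space, and let $f$ be a function with isolated critical points on the fibres $h^{-1}(t)$, $t\neq0$. The Brieskorn lattices of $f$ on these fibres form a family $G_0(*D)$, and relative logarithmic forms extend it to a module $G_0(\log D)$ over $t=0$. De Gregorio, Mond and Sevenheck \cite{dGMS} introduced this module for linear free divisors, as a generalization of the mirror of projective space. To obtain a Frobenius structure at $t=0$, they conjectured that the natural pairing is homogeneous and has no pole on $G_0(\log D)$ \cite[conjecture 5.5]{dGMS}. Sevenheck \cite[theorems 6, 7, 9 and lemma 8]{Sev2} proved this, together with non-degeneracy, when $D$ is a reductive linear free divisor and $f$ is a generic linear form. His proof rests on a hypergeometric presentation of the system and on the symmetry of the roots of the Bernstein polynomial \cite{GS}.

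This note removes the hypotheses of linearity, reductivity and homogeneity, and determines the range in which the duality holds. We only assume that $f$ is $\mathcal R_h$-finite in the sense of \cite{dGMS}, and an example shows that this cannot be omitted. Theorem \ref{thm:pairing} gives, for \emph{every} reduced germ $h$, a flat $(-1)^{n-1}$-symmetric pairing which has no pole on $G_0(\log D)$ and is perfect on $G_0(*D)$. Theorem \ref{thm:free} shows that the complex defining $G_0(\log D)$ is self-dual \emph{if and only if} the vector fields annihilating $h$ form a free module. For Euler homogeneous $h$, this means that $D$ is a free divisor. Free hyperplane arrangements, with generic forms $f$ of any degree, are one class of examples. In general the results are formal in the Fourier variable $\theta$. For weighted homogeneous $h$ and $f$ the pairing is polynomial, and we recover the one of \cite{Sev2} as a special case (proposition \ref{prop:homog}).

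Several related results are known. Duality for logarithmic $\mathcal D$-modules along free divisors is developed in \cite{CN,Nar}, and it is applied to tautological systems of linear free divisors in \cite{NS,GoS}. A higher residue pairing for logarithmic mirrors of toric manifolds is constructed in \cite{CMW}. Freeness has been characterized by the complete intersection property of logarithmic Jacobian algebras \cite{AMMN,ES} and, for plane curves with weighted homogeneous singularities, by the symmetry of the pole order spectrum \cite{St}.

Our tool is the \v Cech construction of higher residues, which for smooth fibres is due to K.~Saito \cite{Sa} (see also \cite{Nam}). The main observation is that it can be carried out with reflexive relative forms, without ever dividing by $h$.

\section{Finite functions, residues and Gau\ss-Manin systems}

Let $n\geq2$, $r=n-1$ and $\cO=\dC\{x_1,\ldots,x_n\}$. Let $h\neq 0$ be a reduced germ with $h(0)=0$, and put $D=h^{-1}(0)$. The ring $\cO_T=\dC\{t\}$ acts on $\cO$ through $t=h$. We put $\Lambda=\cO_T[[\theta]]$, a regular local ring of dimension two. A bar denotes the substitution $\theta\mapsto-\theta$.

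The critical locus of $h$ lies in $D$, so we can fix a vector field $\chi$ with $\chi(h)=h^N$ for some $N\geq1$. We call $h$ Euler homogeneous if $N=1$ is possible, and we then make this choice.

\begin{deflemma}\label{dl:forms}
Let $\Theta=\Theta(-\log h)$ be the module of vector fields $\xi$ with $\xi(h)=0$, and put $\Omega^p=\Hom_\cO(\bigwedge^p\Theta,\cO)$.
\begin{enumerate}
\item $\Omega^\bullet$ carries a wedge product, an $\cO_T$-linear differential $d$, and operators $\iota_\xi$, $\Lie_\xi$ (for $\xi\in\Theta$) and $\Lie_\chi$, which obey the usual rules. We have $\Omega^r=\cO\alpha$, where $\alpha=\vol/dh$ and $\vol=dx_1\wedge\ldots\wedge dx_n$. The wedge product and the map $\xi\mapsto\iota_\xi\alpha$ give isomorphisms
\begin{equation}\label{eq:wedge}
\Omega^p\cong\Hom_\cO(\Omega^{r-p},\Omega^r),\qquad \Theta\cong\Omega^{r-1}.
\end{equation}
\item If $h$ is Euler homogeneous, then $\Omega^\bullet$ is the relative logarithmic complex $\Omega^\bullet(\log D)/\frac{dh}{h}\wedge\Omega^{\bullet-1}(\log D)$ of \cite{dGMS,Sev2}, and $\Theta$ is free if and only if $D$ is a free divisor.
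\end{enumerate}
\end{deflemma}

\begin{proof}
Off the critical locus of $h$, the complex $\Omega^\bullet$ is the relative de Rham complex of a submersion, and 1.\ is standard. This locus has codimension at least two because $h$ is reduced. All modules involved are reflexive, so the operators, identities and isomorphisms extend across it. For 2., use the decomposition $\Theta(-\log D)=\cO\chi\oplus\Theta$, in which $dh/h$ is the first coordinate, and the equality $\Omega^p(\log D)=\Hom(\bigwedge^p\Theta(-\log D),\cO)$.
\end{proof}

\begin{deflemma}\label{dl:GM}
For $f\in\cO$ put $I=\{\xi(f)\mid\xi\in\Theta\}$ and $A=\cO/I$. We call $f$ \emph{$\mathcal R_h$-finite} if $\mu=\dim_\dC A/hA$ is finite, and we exclude the trivial case $\mu=0$. For such $f$, the \emph{Gau\ss-Manin complex} is $(\Omega^\bullet[[\theta]],\delta)$ with $\delta=\theta d-df\wedge$. We put
\[
G_0(\log D)=H^r(\Omega^\bullet[[\theta]],\delta),\qquad G_0(*D)=G_0(\log D)[t^{-1}].
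\]
Then $G_0(\log D)$ is a finite $\Lambda$-module whose reduction modulo $\theta$ is $A\alpha$. The operators
\[
M_\theta=\theta^2\partial_\theta+f,\qquad M_t=\theta\Lie_\chi-\chi(f)
\]
act on it. They define an integrable meromorphic connection by $\theta^2\nabla_\theta=M_\theta$ and $\theta t^N\nabla_t=M_t$.
\end{deflemma}

\begin{proof}
By \eqref{eq:wedge} we have $\Omega^r/df\wedge\Omega^{r-1}=A\alpha$, and this is a finite $\cO_T$-module by the preparation theorem. Lifts of its generators generate $G_0(\log D)$, by successive approximation in $\theta$. A direct computation shows that $\delta$ commutes with $M_t$, and with the operator given by $M_\theta-p\theta$ on $p$-forms. Finally, $\partial_\theta+f/\theta^2$ commutes with $\Lie_\chi-\chi(f)/\theta$.
\end{proof}

Generic linear forms on reductive linear free divisors are $\mathcal R_h$-finite \cite[section 3.2]{dGMS}. So is a generic form of any positive degree on an essential central arrangement. Indeed, at a point of $D$ the values of $\Theta$ span the smallest flat through that point, and the restriction of a generic form to a flat has no critical point outside $0$.

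From now on $f$ is $\mathcal R_h$-finite. Call $\xi_1,\ldots,\xi_r\in\Theta$ \emph{admissible} if $h$ and the functions $f_i=\xi_i(f)$ form a system of parameters of $\cO$. Such fields exist by prime avoidance. We fix them and put
\[
J=(f_1,\ldots,f_r)\subset I,\qquad \Delta=\alpha(\xi_1,\ldots,\xi_r).
\]
Cramer's rule gives $\Delta I\subset J$. For $K\subset[r]=\{1,\ldots,r\}$, let $\Omega^\bullet_K$ be the localization of $\Omega^\bullet$ at $\prod_{i\in K}f_i$. Define $\Res:\Omega^r_{[r]}\to\cO_T$ by
\[
\Res\beta=\frac1{(2\pi i)^n}\int_{|h|=\varepsilon_0,\ |f_i|=\varepsilon_i}\frac{dh\wedge\beta}{h-t},\qquad |t|<\varepsilon_0,
\]
with small generic radii. The Taylor coefficients of $\Res\beta$ are Grothendieck residues, for which we refer to \cite[chapter 5.1]{GH}.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item $\Res$ is $\cO_T$-linear and vanishes on $\Omega^r_K$ for $K\neq[r]$.
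\item We have $\Res\circ\, d=0$ and $\Res\circ\Lie_\chi=t^N\partial_t\circ\Res$.
\item There is an isomorphism $\Hom_{\cO_T}(A,\cO_T)\cong(J:I)/J$ under which the bilinear form
\[
P_0(a,b)=\Res\frac{ab\,\Delta\,\alpha}{f_1\cdots f_r}
\]
on $A$ corresponds to multiplication by $\Delta$ from $A$ to $(J:I)/J$. The form $P_0$ is perfect on $A[t^{-1}]$. If $\Theta$ is free, it is perfect on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. A Grothendieck residue vanishes when one of its $n$ denominators can be cancelled. This gives the second assertion. It also gives the first, because $(c(h)-c(t))/(h-t)$ is holomorphic for $c\in\cO_T$.

2. Let $\zeta$ be a vector field with poles along $f_1\cdots f_r=0$ such that $\zeta(h)=c(h)$, and put $\gamma=dh\wedge\beta$. Then $dh\wedge\Lie_\zeta\beta=\Lie_\zeta\gamma-c'(h)\gamma$. The integral of $\Lie_\zeta(\gamma/(h-t))$ vanishes by Stokes' theorem, so
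\[
\Res\Lie_\zeta\beta=\frac1{(2\pi i)^n}\int\frac{c(h)-(h-t)c'(h)}{(h-t)^2}\,\gamma=c(t)\,\partial_t\Res\beta.
\]
The last step uses that the numerator is congruent to $c(t)$ modulo $(h-t)^2$. Taking $\zeta=\chi$ gives the second formula. Every element of $\Omega^{r-1}_{[r]}$ has the form $\iota_\zeta\alpha$ with $\zeta(h)=0$, and $d\iota_\zeta\alpha=\Lie_\zeta\alpha$. This gives the first.

3. The complete intersection $\cO/J$ is finite and free over $\cO_T$. The form $\Res(ab\,\alpha/f_1\cdots f_r)$ on it is perfect, since it is so modulo $t$ by the local duality theorem. The orthogonal of $I/J$ is $(J:I)/J$, which proves the first assertion.

Let $\mathfrak p\supset I$ be a prime such that $\Theta_{\mathfrak p}$ has a basis $\eta_1,\ldots,\eta_r$. The elements $\eta_j(f)$ generate $I_{\mathfrak p}\supset J_{\mathfrak p}$, so they form a regular sequence. Writing $\xi_i=\sum c_{ij}\eta_j$, we have $f_i=\sum c_{ij}\eta_j(f)$, and $\Delta$ is $\det(c_{ij})$ times a unit. For two regular sequences related in this way, multiplication by $\det(c_{ij})$ is an isomorphism $\cO_{\mathfrak p}/I_{\mathfrak p}\to(J_{\mathfrak p}:I_{\mathfrak p})/J_{\mathfrak p}$ (Wiebe's lemma, see \cite[section 2.3]{BH}). At primes not containing $I$, both sides vanish. Since $\Theta_{\mathfrak p}$ is free whenever $h\notin\mathfrak p$, both remaining assertions follow.
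\end{proof}

\section{Duality theorems}\label{sec:duality}

We first extend top forms to \v Cech cocycles. Adjoin odd variables $e_1,\ldots,e_r$ of degree one to $\Omega^\bullet_{[r]}[[\theta]]$. They anticommute with each other, with one-forms, with $d$ and with contractions. Write $e_K$ for the ordered product of the $e_i$, $i\in K$. For an $r$-form $\beta$ put $\Tr(e_{[r]}\beta)=\Res\beta\in\Lambda$, taken coefficientwise in $\theta$. The operators $\delta_\pm=\theta d\mp df\wedge$ satisfy
\begin{equation}\label{eq:Leibniz}
\theta d(xy)=\delta_+x\cdot y+(-1)^{\deg x}x\cdot\delta_-y.
\end{equation}
A \emph{$\pm$-lift} of $a\in\Omega^r[[\theta]]$ is a sum $\sum_{K\subset[r]}a_K$, with $a_K\in e_K\Omega_K^{r-|K|}[[\theta]]$ and $a_\emptyset=a$, which is killed by $\delta_\pm-e_1-\ldots-e_r$. In other words,
\begin{equation}\label{eq:lift}
\delta_\pm a_K=\sum_{j\in K}e_j\,a_{K\setminus j}.
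\end{equation}
If $i\in K$, the operator $f_i-\theta\Lie_{\xi_i}$ is invertible on $\Omega^\bullet_K[[\theta]]$ by a geometric series. We put
\[
s_i=(f_i-\theta\Lie_{\xi_i})^{-1}\circ\iota_{\xi_i}.
\]

\begin{proposition}\label{prop:lift}
\begin{enumerate}
\item Every $a\in\Omega^r[[\theta]]$ has a $+$-lift with $a_{[r]}=e_{[r]}\,s_r\cdots s_1(a)$.
\item For any $+$-lift of $a$ and any $-$-lift of $b$, we have $\Tr(a_{[r]}\,b)=\Tr(a\,b_{[r]})$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Cartan's formula gives $\delta_+\iota_{\xi_k}+\iota_{\xi_k}\delta_+=\theta\Lie_{\xi_k}-f_k$. Hence this operator commutes with $\delta_+$, and $\delta_+s_k+s_k\delta_+=-1$. Put $D_k=\delta_+-e_1-\ldots-e_k$. If $D_{k-1}y=0$, then
\[
D_k(y+e_ks_ky)=-e_ky-e_kD_{k-1}s_ky=0.
\]
Thus $(1+e_rs_r)\cdots(1+e_1s_1)a$ is a $+$-lift, and its top component is as stated.

2. We show that $\Tr(a_K\,b_{[r]\setminus K})$ does not depend on $K$. Put $U=[r]\setminus K$ and take $i\in U$. Write $a_{K\cup i}=e_ia'$, where $a'$ has degree $r-1$ and does not involve $e_i$. By \eqref{eq:lift}, $\delta_+a'+a_K$ is a sum of terms each of which lacks a denominator $f_j$ with $j\in K$. These denominators do not occur in $b_U$. Likewise, $\delta_-b_U-e_ib_{U\setminus i}$ is a sum of terms each of which lacks a denominator $f_j$ with $j\in U\setminus i$. These do not occur in $a'$. By lemma \ref{lem:res} and \eqref{eq:Leibniz},
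\[
0=\Tr\,\theta d(a'b_U)=-\Tr(a_Kb_U)+(-1)^{r-1}\Tr(a'e_ib_{U\setminus i})
=-\Tr(a_Kb_U)+\Tr(a_{K\cup i}b_{U\setminus i}).\qedhere
\]
\end{proof}

By a \emph{pairing} on a $\Lambda$-module $G$ we mean a biadditive map $S:G\times G\to\theta^r\Lambda$ with $S(\lambda a,b)=\lambda S(a,b)=S(a,\bar\lambda b)$. It is \emph{perfect} if $a\mapsto\theta^{-r}S(a,\cdot)$ is a bijection from $G$ onto the module $G^\dagger$ of conjugate-linear maps $G\to\Lambda$. We use the same terms over $\Lambda[t^{-1}]$ and over polynomial rings. Our first main result requires no hypothesis on $D$.

\begin{theorem}\label{thm:pairing}
Let $h$ be any reduced germ and let $f$ be $\mathcal R_h$-finite. The formula
\[
S(a,b)=\theta^{n-1}\Res\big(s_{n-1}\cdots s_1(a)\cdot\bar b\,\big)
\]
defines a pairing on $G_0(\log D)$ with values in $\theta^{n-1}\Lambda$. It has the following properties.
\begin{enumerate}
\item $S(b,a)=(-1)^{n-1}\overline{S(a,b)}$, and $\theta^{1-n}S$ reduces to $P_0$ modulo $\theta$.
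\item $S$ is flat, that is,
\begin{align}
\theta^2\partial_\theta S(a,b)&=S(M_\theta a,b)-S(a,M_\theta b),\label{eq:flat1}\\
\theta t^N\partial_tS(a,b)&=S(M_ta,b)-S(a,M_tb).\label{eq:flat2}
\end{align}
\item $S$ does not depend on the admissible fields $\xi_i$.
\item $S$ is perfect on $G_0(*D)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $P=\theta^{-r}S$, at first on $\Omega^r[[\theta]]$. Extend the bar by $\bar e_i=-e_i$. It then exchanges $+$-lifts and $-$-lifts, and $\Tr\bar x=(-1)^r\overline{\Tr x}$. By proposition \ref{prop:lift} we have
\begin{equation}\label{eq:anylift}
P(a,b)=\Tr(a_{[r]}\,\bar b)=\Tr(a\,\overline{b_{[r]}})
\end{equation}
for \emph{all} $+$-lifts of $a$ and $b$, since each of the two traces involves only one of the lifts. The factors have degree $r$, so
\[
P(a,b)=(-1)^r\Tr(\overline{b_{[r]}}\,a)=\overline{\Tr(b_{[r]}\,\bar a)}=\overline{P(b,a)}.
\]
If $b=\delta_+\beta$, then $\bar b=-\delta_-\bar\beta$, and \eqref{eq:Leibniz} gives $P(a,b)=\pm\Tr(\delta_+a_{[r]}\cdot\bar\beta)$. This vanishes by \eqref{eq:lift} and lemma \ref{lem:res}. By symmetry, $P$ descends to $G_0(\log D)$ in both arguments. Modulo $\theta$ we have $s_r\cdots s_1(\alpha)=\Delta/f_1\cdots f_r$. This proves 1.

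Write $a_{[r]}=e_{[r]}\varphi$, where $\varphi$ is a $0$-form. The operators $M_t$ and $M_\theta-p\theta$ commute with $\delta_+$ and with the $e_i$, and they introduce no new denominators. Hence they send $+$-lifts to $+$-lifts. By \eqref{eq:anylift},
\[
P(M_ta,b)=\Res(M_t\varphi\cdot\bar b),\qquad P((M_\theta-r\theta)a,b)=\Res(M_\theta\varphi\cdot\bar b).
\]
On the other hand, $\overline{M_tb}=(-\theta\Lie_\chi-\chi(f))\bar b$ and $\overline{M_\theta b}=(-\theta^2\partial_\theta+f)\bar b$. Subtracting, we find
\begin{align*}
P(M_ta,b)-P(a,M_tb)&=\theta\Res\Lie_\chi(\varphi\bar b)=\theta t^N\partial_tP(a,b),\\
P(M_\theta a,b)-P(a,M_\theta b)&=(\theta^2\partial_\theta+r\theta)P(a,b).
\end{align*}
Multiplication by $\theta^r$ gives 2.

By \eqref{eq:anylift}, $P$ depends only on the functions $f_i$. Suppose that two admissible systems differ in one place, with functions $f_i$ and $f_i'$. The system with $f_if_i'$ in that place is again admissible. Lifts for either old system are lifts for the new one, and their traces are unchanged by the transformation law for residues. So the three pairings agree. Given two arbitrary systems $(f_i)$ and $(f_i')$, prime avoidance yields successively $g_1,\ldots,g_r\in I$ such that $(g_1,\ldots,g_k,f_{k+1},\ldots,f_r)$ and $(g_1,\ldots,g_k,f'_{k+1},\ldots,f'_r)$ are admissible for all $k$. This proves 3.

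Let $\Phi:G_0(\log D)\to G_0(\log D)^\dagger$ be the map defined by $P$. Lifts of a basis of $A[t^{-1}]$ generate the localization of $G_0(\log D)$ at the prime $(\theta)$. Their Gram matrix is invertible there, by 1.\ and lemma \ref{lem:res}. So they form a basis, and $\Phi$ is bijective at $(\theta)$. In particular, the kernel and cokernel of $\Phi$ are torsion modules. By 2., they carry connections after inverting $t\theta$, so their annihilators are then stable under $\partial_t$ and $\partial_\theta$. A non-zero ideal with this property contains a unit, as one sees by differentiating one of its elements in $\Lambda$. Thus $\Phi$ is bijective after inverting $t\theta$. The only prime of $\Lambda[t^{-1}]$ containing $\theta$ is $(\theta)$, and 4.\ follows.
\end{proof}

It would not suffice to assume that $f$ has isolated critical points on the smooth fibres. Take the free divisor $h=xy(x+y)$, the function $f=x$ and the field $\xi=h_y\partial_x-h_x\partial_y$, so that $\alpha(\xi)=\pm1$. On $h^{-1}(t)$ there are three critical points, given by $x=-2y$ and $2y^3=t$. At each of them $\xi^2(f)=-6t$. The residue pairing of $\alpha$ with itself is therefore $-1/(2t)$, which has a pole.

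Our second main result decides when the duality survives at $t=0$.

\begin{theorem}\label{thm:free}
Let $h$ be any reduced germ and let $f$ be $\mathcal R_h$-finite. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Theta(-\log h)$ is a free $\cO$-module.
\item[(b)] The Gau\ss-Manin complex has no cohomology in degrees below $n-1$, the module $G_0(\log D)$ is $\Lambda$-free of rank $\mu$, and $S$ is perfect on it.
\item[(c)] The Gau\ss-Manin complex has no cohomology in degrees below $n-1$, and $G_0(\log D)$ admits some perfect pairing satisfying \eqref{eq:flat2}.
\end{enumerate}
If $h$ is Euler homogeneous, these conditions hold if and only if $D$ is a free divisor.
\end{theorem}

\begin{proof}
Assume (a). Then $(\Omega^\bullet,df\wedge)$ is the Koszul complex of a regular sequence generating $I$. It is exact in degrees below $r$, and by successive approximation in $\theta$ so is the Gau\ss-Manin complex. By lemma \ref{lem:res}, $P_0$ is perfect on $A$, so $A$ is $\cO_T$-free of rank $\mu$. Lifts of a basis of $A$ generate $G_0(\log D)$, and their Gram matrix for $P=\theta^{-r}S$ is invertible. Hence they form a basis and $S$ is perfect. This proves (b), which implies (c).

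Now assume (c). We first show that $S$ itself is perfect. The module $G_0(\log D)$ is the dual of a finite $\Lambda$-module, so it is free. Choose a basis, and let $B$ be the matrix of $M_t$. Let $\Gamma$ and $\Gamma'$ be the Gram matrices of $S$ and of the given pairing, both divided by $\theta^r$. By \eqref{eq:flat2}, both determinants solve
\begin{equation}\label{eq:det}
\theta t^N\partial_t\,y=(\tr B-\overline{\tr B})\,y.
\end{equation}
As $\det\Gamma'$ is a unit, the quotient $\det\Gamma/\det\Gamma'$ lies in $\dC[[\theta]]$. Its constant term is non-zero, because $P_0$ is perfect on $A[t^{-1}]$. Hence $\det\Gamma$ is a unit. By lemma \ref{lem:res},
\begin{equation}\label{eq:Delta}
\Delta:A\longrightarrow(J:I)/J\quad\text{is bijective.}
\end{equation}

Next, $\theta$ is injective on $G_0(\log D)$ and the lower cohomology vanishes. The long exact sequence of multiplication by $\theta$ shows that $W_p=\Omega^{r-p}$, with differential $df\wedge$, is a resolution of $A$. Here we identify $W_0=\cO\alpha$ with $\cO$. Also, $A$ is non-zero and free over $\cO_T$, so it is Cohen--Macaulay of codimension $r$. Let $Q_\bullet$ be its minimal $\cO$-free resolution, and let $L_\bullet$ be the Koszul complex of $f_1,\ldots,f_r$. Choose chain maps
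\[
L_\bullet\xrightarrow{\ v\ }Q_\bullet\xrightarrow{\ u\ }W_\bullet
\]
lifting $\cO/J\to A$ and the identity of $A$. Another lift $w:L_\bullet\to W_\bullet$ of $\cO/J\to A$ sends the basis element indexed by $i_1<\ldots<i_p$ to $\iota_{\xi_{i_1}}\cdots\iota_{\xi_{i_p}}\alpha$. Thus $uv$ is homotopic to $w$, and $w_r=\pm\Delta$.

For each of these complexes $X_\bullet$ put $X^*_p=\Hom_\cO(X_{r-p},\cO)$. By \eqref{eq:wedge}, the wedge product gives, with suitable signs, an isomorphism of complexes $W_\bullet\cong W^*_\bullet$. The composition
\[
A=H_0(W^*_\bullet)\xrightarrow{\ u^*\ }\Ext^r_\cO(A,\cO)\xrightarrow{\ v^*\ }\Ext^r_\cO(\cO/J,\cO)=\cO/J
\]
is multiplication by $\pm\Delta$. On $\cO/J$-modules the functor $\Ext^r_\cO(-,\cO)$ is isomorphic to $\Hom_\cO(-,\cO/J)$. Therefore $v^*$ is injective with image $(J:I)/J$, and \eqref{eq:Delta} shows that $u^*$ is bijective on $H_0$.

Since $A$ is Cohen--Macaulay, $Q^*_\bullet$ is a minimal free resolution of $\Ext^r_\cO(A,\cO)$. The composition
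\[
Q_\bullet\xrightarrow{\ u\ }W_\bullet\cong W^*_\bullet\xrightarrow{\ u^*\ }Q^*_\bullet
\]
is a map of minimal free resolutions which is bijective on $H_0$. It is therefore an isomorphism of complexes. In particular, $Q_1$ is a direct summand of $W_1\cong\Theta$. The rank of $Q_1$ is the number of generators of $I$, which is at least $r$ by Krull's height theorem. As $\Theta$ is torsion free of rank $r$, we conclude that $\Theta\cong Q_1$ is free. The last assertion follows from definition-lemma \ref{dl:forms}.
\end{proof}

The vanishing in (b) and (c) is part of the self-duality of the complex. If we shift the complex into degrees $\leq0$, its derived dual lies in degrees $\geq0$, so an isomorphism between the two forces the lower cohomology to vanish. For arrangements, the analogous vanishing for the Solomon--Terao complex is equivalent to tameness \cite{CCZZ}. We do not know whether a perfect flat pairing on the top cohomology alone already implies (a).

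\section{Homogeneity and limit Frobenius structures}

We begin with the comparison to the polynomial setting of \cite{dGMS,Sev2}. Suppose that $h$ and $f$ are weighted homogeneous polynomials for the same positive weights. Let $G_0^{\rm alg}(\log D)$ be the top cohomology of the complex of polynomial relative logarithmic forms, with coefficients in $\dC[\theta]$ and differential $\delta$. It is a graded $\dC[\theta,t]$-module, where $\deg\theta=\deg f$ and $\deg t=\deg h$.

\begin{proposition}\label{prop:homog}
In this situation $S$ restricts to a pairing on $G_0^{\rm alg}(\log D)$ with values in $\theta^{n-1}\dC[\theta,t]$, homogeneous of degree $0$. It is perfect after inverting $t$, and it is perfect over $\dC[\theta,t]$ if $D$ is free. For a generic linear form on a reductive linear free divisor, it agrees with the pairing of \cite{Sev2} up to a non-zero constant.
\end{proposition}

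\begin{proof}
The module $G_0^{\rm alg}(\log D)$ is finite by the graded Nakayama lemma. We claim that $G_0^{\rm alg}(\log D)\otimes\Lambda\to G_0(\log D)$ is bijective. It suffices to check this modulo $(t^k,\theta^k)$ for every $k$. There both complexes have finite $\theta$-adic filtrations. The graded pieces are the polynomial and the analytic versions of $(\Omega^\bullet/h^k\Omega^\bullet,df\wedge)$. Their cohomology is killed by $I+(h^k)$, so it has finite length and is supported at $0$. It is thus unchanged by the flat extension $\dC[x]\to\cO$, and the claim follows.

Let $E$ be the weighted Euler field and take $\chi=E/\deg h$. Then
\[
(\deg f)M_\theta+(\deg h)M_t=\theta\big((\deg f)\,\theta\partial_\theta+\Lie_E\big)
\]
is $\theta$ times the degree operator. For $a$ and $b$ of degrees $k$ and $l$, flatness gives
\[
\big((\deg f)\,\theta\partial_\theta+(\deg h)\,t\partial_t\big)S(a,b)=(k+l)S(a,b).
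\]
So $S(a,b)$ is a weighted homogeneous polynomial of degree $k+l$. A finite graded $\dC[\theta,t]$-module embeds into its flat extension to $\Lambda$. Applying this to the kernel and cokernel of the map defined by $S$, we obtain the statements on perfectness from theorems \ref{thm:pairing} and \ref{thm:free}.

In the last case, the pairing of \cite{Sev2} is flat and takes values in $\theta^{n-1}\dC[\theta,t]$ on $G_0^{\rm alg}(\log D)$ \cite[theorems 6 and 9]{Sev2}. It therefore equals $S(\phi(\cdot),\cdot)$ for a horizontal endomorphism $\phi$. Such a $\phi$ preserves degrees, and the part of degree $0$ is $\dC\alpha$. The elements $M_\theta^j\alpha$ generate the lattice \cite[proposition 3]{Sev2}, so $\phi$ is a scalar.
\end{proof}

In particular, the statement of \cite[conjecture 5.5]{dGMS} holds for every reduced weighted homogeneous $h$, free or not, and every weighted homogeneous $\mathcal R_h$-finite $f$.

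The symmetry of the residue eigenvalues at $t=0$, obtained in \cite{Sev1} from \cite{GS}, is an ingredient of the proof in \cite{Sev2}. Here it is a consequence of the duality.

\begin{corollary}\label{cor:residue}
Let $h$ be Euler homogeneous and suppose that $G_0(\log D)$ is $\Lambda$-free. Let $\rho$ be the endomorphism induced by $t\nabla_t$ on $(G_0(\log D)/tG_0(\log D))[\theta^{-1}]$. Its eigenvalues are complex numbers, and
\[
2\tr\rho=\dim_\dC\,(J:I)/(J+(\Delta)).
\]
Thus $\tr\rho\geq0$, with equality if and only if $S$ is perfect. If $D$ is free, the eigenvalues of $\rho$, counted with multiplicity, are symmetric about $0$.
\end{corollary}

\begin{proof}
Since $\rho$ commutes with $\nabla_\theta$, the traces of its powers are constant. By theorem \ref{thm:pairing}, 4., the Gram determinant of $\theta^{-r}S$ is $t^k$ times a unit. By lemma \ref{lem:res}, $k$ is the dimension in the statement. Dividing \eqref{eq:det} by this determinant and setting $t=0$ gives $k=2\tr\rho$. Finally, \eqref{eq:flat2} gives $S(\rho a,b)=-S(a,\rho b)$ at $t=0$. If $D$ is free, $S$ is non-degenerate there, and the symmetry follows.
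\end{proof}

For example, let $h=x_1^2+\ldots+x_n^2$, $f=x_1$ and $\xi_i=x_{i+1}\partial_1-x_1\partial_{i+1}$. Then $I=J=(x_2,\ldots,x_n)$ and $\Delta=\pm x_1^{n-2}/2$. The lattice has the basis $\alpha,x_1\alpha$, and the Gram determinant vanishes to order $n-2$ at $t=0$.

We finally turn to Frobenius structures. Let $g_1=1,g_2,\ldots,g_\mu$ represent a basis of $A/hA$. Put $F=f+\sum u_ig_i$ and $A_F=\cO[[u]]/(\xi(F)\mid\xi\in\Theta)$. Once the pairing is perfect, the usual construction by Birkhoff factorization (see \cite{Bar,LLS}) works over $\cO_T$.

\begin{theorem}\label{thm:frob}
Suppose that $\Theta(-\log h)$ is free. There exist formal coordinates $\tau_1,\ldots,\tau_\mu$ of $\cO_T[[u]]$ over $\cO_T$, a constant invertible symmetric matrix $\eta$, and $\cF\in\cO_T[[\tau]]$ with the following properties. Write $\partial_i=\partial/\partial\tau_i$. The classes $\partial_iF$ form a basis of $A_F$ with $\partial_1F=1$, and the product induced on vector fields satisfies
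\[
\eta(\partial_i\circ\partial_j,\partial_k)=\partial_i\partial_j\partial_k\cF.
\]
Thus $\cF$ defines a family of formal Frobenius structures whose metric remains non-degenerate at $t=0$.

If $h$, $f$ and the $g_i$ are weighted homogeneous, then $\cF$ can be taken weighted homogeneous in $\dC[t][[\tau]]$, with $\deg\tau_i=\deg f-\deg g_i$. The limit at $t=0$ then has the Euler field $\sum(\deg\tau_i/\deg f)\,\tau_i\partial_i$.
\end{theorem}

\begin{proof}
Repeat the construction of $P=\theta^{-r}S$ with $F$ in place of $f$ and with power series in $(u,\theta)$, keeping the denominators $f_i$. The operators $\xi_i(F)-\theta\Lie_{\xi_i}$ are still invertible. We obtain a $\Lambda[[u]]$-module $\cG$ with $\cG/\theta\cG=A_F\alpha$ and a sesquilinear form $P$ on it. The generators $g_i\alpha$ have an invertible Gram matrix by theorem \ref{thm:free}, so they form a basis. The commuting operators $\theta\nabla_{u_i}=\theta\partial_{u_i}-g_i$ send lifts to lifts. Hence $P$ is flat in the directions $u_i$, by the argument used for \eqref{eq:flat2}. Modulo $\theta$, multiplication by elements of $A_F$ is self-adjoint.

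Let $\Gamma$ be the Gram matrix of the $g_i\alpha$ at $u=0$. Put $\eta=\Gamma|_{t=\theta=0}$ and $X=\eta^{-1}\Gamma$. The binomial series defines $C=\bar X^{-1/2}$ over $\Lambda$. From $\bar\Gamma^T=\Gamma$ we get $C^T=\eta X^{-1/2}\eta^{-1}$, and so $C^T\Gamma\bar C=\eta$. Thus the basis $\epsilon=(g_1\alpha,\ldots,g_\mu\alpha)C$ has Gram matrix $\eta$ at $u=0$.

Decompose $\cH=\cO_T((\theta))[[u]]$ as $\cH_+\oplus\cH_-$, where $\cH_+=\Lambda[[u]]$ and $\cH_-=\theta^{-1}\cO_T[\theta^{-1}][[u]]$. There is a unique matrix $Y\equiv1\bmod u$ over $\cH$ such that $\epsilon Y$ is horizontal in the directions $u_i$. The Gram matrix of $\epsilon Y$ is $\eta$. By induction on the order in $u$, we can write uniquely $YY_-=Y_+$, where $Y_\pm-1$ has entries in $(u)\cH_\pm$.

Then $v=\epsilon Y_+=(\epsilon Y)Y_-$ is a basis of $\cG$. Its Gram matrix has entries in $\cH_+$ and equals $Y_-^T\eta\overline{Y_-}$, so it is $\eta$. The matrix $\theta Y_-^{-1}\partial_{u_i}Y_-$ of $\theta\nabla_{u_i}$ in this basis has entries in $\cH_+\cap\theta\cH_-$. It therefore equals $\partial_{u_i}Z$, where $Z$ is the coefficient of $\theta^{-1}$ in $Y_-$.

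Put $\tau_j=-Z_{j1}$. At $t=u=\theta=0$ we have $-\theta\nabla_{u_i}v_1=g_i\alpha=v_i$, so the $\tau_j$ are coordinates. In these coordinates $-\theta\nabla_{\partial_i}v_1=v_i$, which modulo $\theta$ reads $\partial_iF\cdot v_1=v_i$. Hence $v_1$ generates $A_F\alpha$, the $\partial_iF$ form a basis of $A_F$, and $\partial_1F=1$. Moreover,
\[
c_{ijk}:=\eta(\partial_i\circ\partial_j,\partial_k)=P(\partial_iF\,\partial_jF\,\partial_kF\,v_1,v_1)|_{\theta=0}=-\partial_i\sum_lZ_{lj}\eta_{lk}.
\]
The middle expression is symmetric in $i,j,k$. The last one shows that $\partial_mc_{ijk}$ is symmetric in $m,i$. So the $c_{ijk}$ are the third derivatives of a series $\cF$ without terms of order below three.

In the weighted homogeneous case put $\deg u_i=\deg f-\deg g_i$. The form $P$ is homogeneous, as in proposition \ref{prop:homog}, and each step above preserves the grading. So $\cF$ is homogeneous and its coefficients are monomials in $t$.
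\end{proof}

This is a counterpart, for Euler homogeneous free divisors and non-linear functions, of the limit structure in \cite[theorem 11]{Sev2}. The structures obtained here are formal. We claim neither convergence in $\tau$ nor compatibility of the flat coordinates with $\nabla_t$.

\end{document}
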